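# Pointwise traces and Green's formula for arbitrary operators and measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one explicit averaging rule, given by a finitely additive density measure, turns weak traces into point values. Let $P$ be any linear differential operator with smooth coefficients, let $u$ be in a Hölder class with $Pu$ bounded, and let $\sigma$ be a vector measure such that $P^*\sigma$ has lower order. Then Green's formula holds with the ordinary integral of a Borel representative of $Pu$ that does not depend on $\sigma$. For every Radon measure we determine exactly the directions in which the averages converge. As a consequence, Whitney's flat cochains are integrals of Borel forms over all flat chains of finite mass, in every codimension. Stokes' theorem, products and Lipschitz pull-backs take their classical form, and the convergence property characterizes flat chains. We also treat unbounded forms and Hörmander's product, and we obtain the flow rule of perfect plasticity with an intrinsic stress for every compact convex yield set.

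**Contents.** 1 Introduction. 2 Preliminaries about averages. 3 Theory of pointwise traces. 4 Stokes theorems and stress fields.

## 1 Introduction

The integral theorems of Gauss, Green and Stokes are instances of the single identity

$$\int Pu\cdot d\sigma=\langle P^*\sigma,u\rangle . \tag{1.1}$$

Here $P$ is a linear differential operator and $\sigma$ is a vector measure. If $P$ is the exterior derivative and $\sigma$ is integration over an oriented surface, then (1.1) is Stokes' theorem.

In applications $f=Pu$ is a flux, a stress or a magnetic field, and it is merely bounded or integrable. Thus $f$ is defined only up to a Lebesgue null set, whereas $\sigma$ typically lives on such a set. The usual remedy is to take the right hand side of (1.1) as the definition of the left hand side. This gives the normal traces and pairings of Anzellotti [4] and Chen-Frid [8], the stress-strain duality of Kohn-Temam [14], and the action of Whitney's flat cochains [23]. Such a weak trace is attached to the pair $(f,\sigma)$, and its definition provides no value of $f$ at a point.

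Schönherr-Schuricht [19] treat traces systematically as functionals. They also observe that the density of sets at a point $x$ extends to a finitely additive measure $\operatorname{dens}_x$. Integrals against such measures give the precise representative and the boundary values of Sobolev and BV functions (cf. also [20], [21]). In those cases the averages over small balls converge. For fields that have only weak traces, they use measures that live near the whole boundary and depend on the given set. This leads to the question studied here.

*Is there one rule that assigns a value to $f$ at each point, without reference to a surface or an operator, such that the weak traces are obtained by inserting these values into the classical integrals?*

Let us recall what is known.

- **Flat cochains.** Wolfe's theorem represents a flat cochain by a bounded form that is defined Lebesgue almost everywhere. On an arbitrary simplex one uses instead a function of the point and of the tangent direction (cf. Whitney [23, Ch. IX], Federer [12, 4.1.19], and Petit-Rajala-Wenger [17] for Sobolev cochains).
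- **Gradients.** For Lipschitz functions, Alberti-Marchese [2] construct a differential along the decomposability bundle of a given measure and show that this bundle is optimal. In [3] they introduce a bundle $V_k(\mu,\cdot)$ of $k$-vectors that describes flat chains of finite mass.
- **Divergence measure fields.** Pointwise formulas use cylinders or half balls that are adapted to the normal of the surface (cf. Šilhavý [22], Comi-Crasta-De Cicco-Malusa [10]).
- **Curl measure fields.** Chen-Gmeineder-Torres [9] prove Stokes theorems on surfaces selected by maximal functions, with a trace functional or a trace measure as the boundary term.
- **Plasticity.** Dal Maso-DeSimone-Mora [11, Theorems 6.4, 6.6] construct a representative of the stress relative to the plastic strain rate. They identify it with a limit of averages if the yield set is strictly convex.

For a single $\sigma$, point values can be produced by Mazur's lemma. The difficulty is to treat uncountably many mutually singular measures at once. Under the continuum hypothesis, Mokobodzki's medial limits [16] give universally measurable limits of this kind, but neither a Borel function nor a convergent procedure. Indeed, weak convergence alone does not yield a Borel representative (Example 3.9).

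We answer the question affirmatively by means of the doubly logarithmic average

$$f^\sharp(x)=\lim_{\varepsilon\downarrow0}\frac1{\log\log(1/\varepsilon)}\int_\varepsilon^{1/e}(f)_{x,r}\,\frac{dr}{r\log(1/r)}, \tag{1.2}$$

where $(f)_{x,r}$ is the mean of $f$ on $B_r(x)$. In general only some components of this vector converge. The point is that these include the components seen by $\sigma$, whatever $\sigma$ is. Our main results are as follows.

**Green's formula (Theorem 3.3).** For every operator $P$ of order $m$ with smooth coefficients,

$$\int (Pu)^\sharp\cdot d\sigma=\langle P^*\sigma,u\rangle$$

whenever $P^*\sigma$ has order $a$, $u\in C^b$ with $m-1\le a<b<m$, and the maximal function of $Pu$ is $|\sigma|$-integrable. No ellipticity or rank condition is imposed on $P$, and no rectifiability or doubling condition on $\sigma$.

**Optimality (Theorem 3.5).** For every Radon measure $\mu$, the directions in which (1.2) converges $\mu$-a.e. for all such bounded fields $Pu$ are exactly the directions of such measures $\sigma$.

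**Whitney's calculus is pointwise (Theorems 4.2–4.4).** For flat forms $\omega,\eta$ and normal currents $T$ of any dimension,

$$\int (d\omega)^\sharp\cdot dT=\int\omega^\sharp\cdot d\partial T,\qquad (\omega\wedge\eta)^\sharp\cdot T=(\omega^\sharp\wedge\eta^\sharp)\cdot T .$$

The pull-back formula holds for all Lipschitz maps. The exact convergence bundle for flat $k$-forms is $V_k(\mu,\cdot)$, which gives a counterpart in higher degree of the theorem in [2].

These results for forms cannot be reduced to surfaces or to Lipschitz functions. There are normal currents with purely unrectifiable support (cf. Schioppa [18]). Moreover $V_k$ can be strictly smaller than $\Lambda_kV_1$, by the counterexample to the flat chain conjecture of Alberti-Bellettini-Marchese-Takáč [1].

The proofs rest on a law of large numbers. Up to a small error, the oscillations of $f$ at widely separated scales act on $\sigma$ as martingale differences. Approximation by martingale differences goes back to Komlós [15], and iterated logarithmic averages of densities to Bedford-Fisher [6]. What is essential here is that the averaging rule can be fixed before $\sigma$ is known.

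Section 2 defines $f^\sharp$ and the related density measure. Section 3 contains the general theory, with examples showing that neither ordinary nor logarithmic averages suffice. Section 4 treats differential forms and plasticity. The measure $\sigma$ always has finite mass, so boundaries of infinite perimeter, which are admitted in [19], are not covered.

*Notation.* Measures are $\sigma$-additive unless we say otherwise. $\mathcal M(\mathbb R^n,\mathbb R^N)$ denotes the locally finite vector measures and $\mathcal M_c$ those with compact support. A function $f\in L^1_{\rm loc}$ is identified with $f\mathcal L^n$. By $d\sigma/d\mu$ we mean the density of the absolutely continuous part, and $\vec\sigma=d\sigma/d|\sigma|$. For $f\in\mathcal M$ we set

$$(f)_{x,r}=\frac{f(B_r(x))}{\mathcal L^n(B_r(x))},\qquad Mf(x)=\sup_{0<r\le1}(|f|)_{x,r}.$$

We fix a smooth, radially nonincreasing mollifier $\rho$ that is supported in $\overline{B_1}$ and constant on $B_{1/2}$. We write $\rho_r=r^{-n}\rho(\cdot/r)$ and $f_r=f*\rho_r$. For real $a\ge0$, $C^a$ is the usual Hölder space. Norms on finite dimensional spaces are Euclidean. Constants $C$ may change from line to line.

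## 2 Preliminaries about averages

### 2.1 A representative and a density measure

Let $r(s)=\exp(-e^s)$. For $f\in\mathcal M(\mathbb R^n,\mathbb R^N)$ and $S>0$ we define

$$A_Sf(x)=\frac1S\int_0^S(f)_{x,r(s)}\,ds,\qquad \tilde A_Sf(x)=\frac1S\int_0^Sf_{r(s)}(x)\,ds .$$

Thus $A_Sf$ is the average in (1.2) with $\varepsilon=r(S)$, and $\tilde A_S$ is convolution with a test function.

**Lemma 2.1.** *We have $|f_r|\le|f|*\rho_r\le Mf$ for $r\le1$, and $|A_Sf-\tilde A_Sf|\le 3Mf/S$.*

*Proof.* There is a probability measure $\pi$ on $[\frac12,1]$ with $f_r(x)=\int(f)_{x,tr}\,d\pi(t)$ for all $f$. This gives the first claim. For fixed $t$ we have $t\,r(s)=r(s')$ with $s'=\log(e^s+\log\frac1t)$. Here $0\le s'-s\le1$ and $0\le1-ds'/ds\le e^{-s}$. A change of variables gives

$$\Big|\int_0^S(f)_{x,tr(s)}\,ds-\int_0^S(f)_{x,r(s)}\,ds\Big|\le3Mf(x),$$

and we integrate with respect to $\pi$. ∎

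We call the linear space

$$\operatorname{Con}(f,x)=\{v\in\mathbb R^N\mid A_Sf(x)\cdot v\text{ converges as }S\to\infty\}$$

the *convergence space* of $f$ at $x$. If $Mf(x)<\infty$, let $f^\sharp(x)$ be the unique minimizer of the strongly convex function

$$\Psi_x(y)=\limsup_{S\to\infty}|A_Sf(x)-y|^2 .$$

Otherwise we put $f^\sharp(x)=0$.

The function $f^\sharp$ is Borel. Indeed, $x\mapsto\Psi_x(y)$ is Borel, and $f^\sharp(x)$ lies in a closed set $F$ if and only if $\inf_F\Psi_x=\inf\Psi_x$. Both infima can be taken over countable sets.

Let $Mf(x)<\infty$. Then $f^\sharp(x)$ is the center of the smallest ball containing the cluster points of $A_Sf(x)$, so it belongs to their convex hull. Hence

$$f^\sharp(x)\cdot v=\lim_{S\to\infty}A_Sf(x)\cdot v\qquad\text{for all }v\in\operatorname{Con}(f,x). \tag{2.1}$$

The value $f^\sharp(x)$ depends only on $f$ near $x$, and it equals $f(x)$ at Lebesgue points. If $f$ takes its values in a compact convex set, then so does $f^\sharp$ at every point.

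**Remark 2.2.** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and set $\operatorname{dens}^\sharp_x(B)=\lim_{\mathcal U}A_j\chi_B(x)$ for Borel sets $B$. This is a finitely additive probability measure. Its value lies between the lower and the upper density of $B$ at $x$. Thus it is a density measure in the sense of [19], and it is the same at all points up to translation. Uniform approximation by simple functions gives, for $f\in L^\infty$,

$$\int f\cdot v\;d\operatorname{dens}^\sharp_x=\lim_{\mathcal U}A_jf(x)\cdot v=f^\sharp(x)\cdot v\qquad\text{for all }v\in\operatorname{Con}(f,x).$$

So all traces of bounded fields found below are integrals against this one measure. The integral is linear in $f$, while $f^\sharp$ has the advantage of being Borel.

### 2.2 A law of large numbers

Let $\mu$ be a Borel probability measure on $\mathbb R^n$. Let $\mathcal D_0,\mathcal D_1,\dots$ be nested partitions into half-open cubes whose side lengths tend to zero. We write $Q_j(x)$ for the cube of $\mathcal D_j$ containing $x$ and $E_j$ for the conditional expectation with respect to $\mathcal D_j$.

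By martingale convergence, $E_jg\to g$ $\mu$-a.e. for $g\in L^1(\mu)$. If $\nu$ is a finite positive measure, the same fact for $\mu+\nu$ gives

$$\frac{\nu(Q_j(x))}{\mu(Q_j(x))}\to\frac{d\nu}{d\mu}(x)\qquad\mu\text{-a.e.} \tag{2.2}$$

**Lemma 2.3.** *Let $Z_j$ be constant on the cubes of $\mathcal D_j$ and let $|Z_j|\le G\in L^1(\mu)$. Then $\frac1J\sum_{j=1}^J(Z_j-E_{j-1}Z_j)\to0$ $\mu$-a.e.*

*Proof.* For $c\in\mathbb N$ let $Z_j^c=Z_j\chi_{\{|Z_j|\le c\}}$. The martingale $\sum_{j\le J}j^{-1}(Z^c_j-E_{j-1}Z_j^c)$ is bounded in $L^2$, so it converges a.e. Kronecker's lemma gives the assertion for $Z_j^c$. On $\{G\le c\}$ we have $Z_j=Z_j^c$ and

$$|E_{j-1}(Z_j-Z_j^c)|\le E_{j-1}(G\chi_{\{G>c\}})\to0\quad\text{a.e.}$$

These sets exhaust $\mathbb R^n$ up to a null set. ∎

## 3 Theory of pointwise traces

We first state and discuss the results. The proofs are collected in Section 3.4. All statements are local and carry over to open subsets of $\mathbb R^n$ by cutting off.

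### 3.1 General traces

Let $f\in\mathcal M(\mathbb R^n,\mathbb R^N)$ and $\sigma\in\mathcal M_c(\mathbb R^n,\mathbb R^N)$. We call a distribution $\lambda$ a *regular trace* of $f$ along $\sigma$ if

$$\Big|\int\varphi f_r\cdot d\sigma-\langle\lambda,\varphi\rangle\Big|\le Cr^\alpha\|\varphi\|_{C^q}+\int|\varphi|\,h_r\,d\nu \tag{3.1}$$

for all $\varphi\in C_c^\infty(\mathbb R^n)$ and all $0<r<r_0$. Here $C,\alpha,r_0>0$ and $q\in\mathbb N$ are arbitrary, $\nu$ is a positive Radon measure, and the functions $h_r\in L^1(\nu)$ decrease to zero $\nu$-a.e. as $r\downarrow0$. All these data may depend on $f$ and $\sigma$.

**Theorem 3.1.** *Let $\lambda$ be a regular trace of $f$ along $\sigma$ and let $Mf\in L^1(|\sigma|)$. Then*

$$\vec\sigma(x)\in\operatorname{Con}(f,x)\quad\text{for }|\sigma|\text{-a.e. }x\qquad\text{and}\qquad\lambda=f^\sharp\cdot\sigma .$$

A first application concerns the product of distributions under the wave front set condition (cf. [13, Theorem 8.2.10]).

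**Proposition 3.2.** *Let $f\in L^\infty(\mathbb R^n)$ and $\sigma\in\mathcal M_c(\mathbb R^n,\mathbb R)$. Assume that there is no $(x,\xi)\in WF(f)$ with $(x,-\xi)\in WF(\sigma)$. Then $A_Sf$ converges $|\sigma|$-a.e., and Hörmander's product of $f$ and $\sigma$ equals $f^\sharp\sigma$.*

In particular, if the conormal bundle of a smooth submanifold misses $WF(f)$, then the distributional restriction of $f$ to it is the pointwise restriction of $f^\sharp$.

### 3.2 Green's formula

Let $P=\sum_{|\beta|\le m}c_\beta\partial^\beta$ with $m\ge1$ and $c_\beta\in C^\infty(\mathbb R^n,\mathbb R^{N\times N'})$. For $m-1\le a<m$ let $\mathbf N_P^a$ be the set of all $\sigma\in\mathcal M_c(\mathbb R^n,\mathbb R^N)$ such that, for some $C$,

$$\Big|\int P\psi\cdot d\sigma\Big|\le C\|\psi\|_{C^a}\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^n,\mathbb R^{N'}).$$

For $P=d$ and $a=0$ these are the normal currents.

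If $u\in C^b_{\rm loc}$ with $a<b<m$, then $\|\zeta(u_r-u)\|_{C^a}\le Cr^{b-a}$ for every test function $\zeta$. Hence $P^*\sigma$ extends to such $u$ by

$$\langle P^*\sigma,u\rangle=\lim_{r\downarrow0}\int P(u_r)\cdot d\sigma.$$

If $P^*\sigma$ is a measure, this is the integral of $u$.

**Theorem 3.3.** *Let $m-1\le a<b<m$. Let $u\in C^b_{\rm loc}(\mathbb R^n,\mathbb R^{N'})$ be such that $f=Pu$ is a Radon measure, and let $\sigma\in\mathbf N_P^a$ with $Mf\in L^1(|\sigma|)$. Then $\vec\sigma\in\operatorname{Con}(f,\cdot)$ $|\sigma|$-a.e. For all $\varphi\in C_c^\infty(\mathbb R^n)$ we have $\varphi\sigma\in\mathbf N_P^a$ and*

$$\int\varphi\,(Pu)^\sharp\cdot d\sigma=\langle P^*(\varphi\sigma),u\rangle . \tag{3.2}$$

**Remark 3.4.** If $Pu$ is locally bounded, the condition on $Mf$ holds for every $\sigma$. The theorem then applies, for example, to the following pairs:

- Hessians of $C^{1,1}$ functions, and moment measures whose double divergence is a measure;
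- bounded linear strains, and symmetric stress measures whose divergence is a measure;
- bounded derivatives of a Hölder function along any smooth vector fields $X_i$, and measures $\sigma$ for which $\sum X_i^*\sigma_i$ is a measure.

The rule $f\mapsto f^\sharp$ is the same in all cases.

### 3.3 Optimality

Let $\mu\in\mathcal M_c$ be positive and let $m-1<b\le m$. Consider the densities $d\sigma/d\mu$ of all $\sigma\in\bigcup_{m-1\le a<b}\mathbf N_P^a$. Choose an $L^1(\mu)$-dense sequence $\tau_i$ among them and set

$$V_P^b(\mu,x)=\operatorname{span}\{\tau_i(x)\mid i\in\mathbb N\}.$$

Up to null sets this is the smallest Borel field of subspaces that contains each of these densities $\mu$-a.e. We write $C^{b-}_{\rm loc}=\bigcap_{a<b}C^a_{\rm loc}$.

**Theorem 3.5.** *Let $P$, $\mu$ and $b$ be as above.*

1. *If $u\in C^{b-}_{\rm loc}$ and $Pu\in L^\infty_{\rm loc}$, then $V_P^b(\mu,x)\subset\operatorname{Con}(Pu,x)$ for $\mu$-a.e. $x$.*
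2. *There is a compactly supported $u\in C^{b-}_{\rm loc}$ with $|Pu|\le1$ and $\operatorname{Con}(Pu,x)=V_P^b(\mu,x)$ for $\mu$-a.e. $x$.*

The second part rests on the next statement, which is also used in Section 4.

**Proposition 3.6.** *Let $a_0\le a_1\le\dots$ lie in $[m-1,m)$. Let $V$ be a Borel field of subspaces with $d\sigma/d\mu\in V$ $\mu$-a.e. for each $\sigma\in\bigcup_j\mathbf N_P^{a_j}$. Then there is a compactly supported $u\in\bigcap_jC^{a_j}$ with $|Pu|\le1$ and $\operatorname{Con}(Pu,x)\subset V(x)$ for $\mu$-a.e. $x$.*

Three examples in $\mathbb R^2$ explain the form of (1.2) and (3.1). In the first two we use Weyl's theorem: for distinct integers $\lambda_j$, the sequence $\lambda_jx_1$ is equidistributed modulo $2\pi$ for a.e. $x_1$.

**Example 3.7** (Ordinary averages fail). Let $\lambda_j=2^{j^2}$, let $0\le\psi\in C_c^\infty((\frac12,1))$ with $\psi\ne0$, and let

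$$u(x)=\sum_{j\ge1}\lambda_j^{-1}\psi(\lambda_jx_2)\sin(\lambda_jx_1).$$

The terms have disjoint supports, so $u$ is Lipschitz, and $u(x_1,0)=0$. For $x=(x_1,0)$ we get

$$(\partial_1u)_{x,1/\lambda_j}=c\cos(\lambda_jx_1)+o(1),\qquad c=\frac1\pi\int_{B_1}\psi(z_2)\cos z_1\,dz>0 .$$

Thus the ball averages of the tangential derivative diverge a.e. on the axis. At a.e. such $x$, an ultrafilter limit along suitable radii gives a density measure with $\int\partial_1u\,d\operatorname{dens}_x=c$. The correct trace is $0$, so an arbitrary choice of density measures does not work.

**Example 3.8** (Logarithmic averages fail). Let $\lambda_j=2^{2^j}$. Let $\chi$ be smooth, even and nonincreasing on $[0,\infty)$, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put

$$u(x)=\sum_{j\ge2}\lambda_j^{-1}\big(\chi(\lambda_jx_2)-\chi(\lambda_{j+1}x_2)\big)\sin(\lambda_jx_1).$$

The $j$-th term is bounded by $\lambda_j^{-1}$ and its gradient by $C\lambda_j$. Hence $u\in C^{1/3}$, and $f=\partial_1u$ satisfies $|f|\le1$. Theorem 3.3 applies with $P=\partial_1$ and length measure on a segment of the axis.

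For $x=(x_1,0)$ and $\lambda_{j+1}^{-1}<r<\lambda_j^{-1}$ we have

$$|(f)_{x,r}-\cos(\lambda_jx_1)|\le C\big(\lambda_jr+(\lambda_{j+1}r)^{-1}\big).$$

So the logarithmic averages $m_j=(\log\lambda_j)^{-1}\int_{1/\lambda_j}^1(f)_{x,r}\frac{dr}r$ satisfy $2m_{j+1}=m_j+\cos(\lambda_jx_1)+o(1)$. They diverge for a.e. $x_1$.

**Example 3.9** (Convergence without a rate is not enough). Identify the ternary Cantor set with $\{0,1\}^{\mathbb N}$. Extend the $j$-th digit to a $3^j$-Lipschitz function $g_j:\mathbb R\to[0,1]$. With $t_j=2^{-j^2}$, let $f(x)=g_j(x_1)$ for $t_{j+1}\le|x_2|<t_j$, and $f=0$ elsewhere. For $t_{j+1}<r\le t_j$, the value $f_r(x_1,0)$ is a convex combination of $g_j(x_1)$ and $g_{j+1}(x_1)$, up to an error that tends to zero uniformly.

We claim that for every Borel function $g$ there is a probability measure $\mu$ such that $f_r$ converges in $L^1(\mu)$ to a limit that differs from $g$ $\mu$-a.e.

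For some $c\in\{0,1\}$ the set $\{g(\cdot,0)\ne c\}$ is nonmeager in the Cantor set. Hence it contains $\bigcap_{k\ge1} G_k$, where the sets $G_k$ are decreasing, open and dense in a cylinder. Let this cylinder be given by prescribing the digits on an initial block $J_0$. Successively choose consecutive blocks $J_k$, and digits on $J_k$ that force a point of the cylinder to lie in $G_k$. This is possible because there are only finitely many choices for the earlier digits.

Let $\mu$ be the law of the following random point of the axis. It has the prescribed digits on $J_0$. Independently for each $k\ge1$, it has the prescribed digits on $J_k$ with probability $1/k$, and otherwise all its digits on $J_k$ equal $c$. Then $f_r\to c$ in $L^1(\mu)$. By the Borel-Cantelli lemma, $g\ne c$ $\mu$-a.e.

### 3.4 Proofs

*Proof of Theorem 3.1.* We may assume that $\mu=|\sigma|$ is a probability measure, and we write $\tau=\vec\sigma$. Letting $r\downarrow0$ in (3.1) gives $|\langle\lambda,\varphi\rangle|\le\int|\varphi|Mf\,d\mu$. Thus $\lambda=\theta\mu$ with a Borel function $|\theta|\le Mf$. By (2.1) and Lemma 2.1 it suffices to show that

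$$\tilde A_Sf\cdot\tau\to\theta\qquad\mu\text{-a.e.} \tag{3.3}$$

(a) *Scales and cubes.* Fix $K\ge2$ with $K\alpha\ge(n+2)(n+2q)+1$ and let $\Lambda=\log K$. For fixed $s\in[0,\Lambda)$ put $r_j=r(s+j\Lambda)$, so that $r_{j+1}=r_j^K$. Let $\ell_j$ be the power of $2$ with

$$\tfrac12r_j^{n+2}<\ell_j\le r_j^{n+2}.$$

For $z\in[0,1]^n$ let $\mathcal D_j$ consist of the half-open cubes of the lattice $z+\ell_j\mathbb Z^n$. Let $W_j$ be the set of points within distance $\ell_j^2$ of their faces. For fixed $x$, the set of $z$ with $x\in W_j$ has measure at most $2n\ell_j$. By Fubini's theorem we can fix $z$ such that

$$\sum_j\int_{W_j}Mf\,d\mu<\infty . \tag{3.4}$$

(b) *Conditional expectations.* Let $g_j=f_{r_j}\cdot\tau-\theta$, so that $|g_j|\le2Mf$. We show that

$$E_{j-1}g_j\to0\qquad\mu\text{-a.e.} \tag{3.5}$$

For $Q\in\mathcal D_{j-1}$ choose $\varphi_Q\in C_c^\infty(\operatorname{int}Q)$ with $0\le\varphi_Q\le1$, with $\varphi_Q=1$ on $Q\setminus W_{j-1}$, and with $\|\varphi_Q\|_{C^q}\le C\ell_{j-1}^{-2q}$. For large $j$, (3.1) gives

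$$\Big|\int_Qg_j\,d\mu\Big|\le\Big(2\int_{Q\cap W_{j-1}}Mf\,d\mu+Cr_j^\alpha\ell_{j-1}^{-2q}\Big)+\int_Qh_{r_j}\,d\nu .$$

On cubes with $\mu(Q)>0$ we divide by $\mu(Q)$. This gives $|E_{j-1}g_j|\le\gamma_j+\gamma_j'$, where $\gamma_j$ comes from the bracket and $\gamma'_j$ from the last term.

At most $C\ell_{j-1}^{-n}$ cubes have positive measure, and $r_j^\alpha\ell_{j-1}^{-n-2q}\le Cr_{j-1}$ by the choice of $K$. With (3.4) we get $\sum_j\int\gamma_j\,d\mu<\infty$. Hence $\gamma_j\to0$ a.e.

For fixed large $i$ and $j\ge i$ we have $h_{r_j}\le h_{r_i}$. So (2.2), applied to $h_{r_i}\nu$, gives

$$\limsup_{j\to\infty}\gamma_j'\le h_{r_i}\frac{d\nu}{d\mu}\qquad\mu\text{-a.e.}$$

The right hand side tends to zero $\mu$-a.e. as $i\to\infty$. This proves (3.5).

(c) *Cesàro means.* On each cube of $\mathcal D_j$ let $X_j$ be the value of $f_{r_j}$ at its center. On bounded sets we have $|\nabla f_r|\le Cr^{-n-1}$. Therefore $|X_j-f_{r_j}|\le Cr_j$ on $\operatorname{supp}\mu$. Define

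$$Z_j=X_j\cdot E_j\tau=E_j(X_j\cdot\tau).$$

Then $Z_j$ is constant on the cubes of $\mathcal D_j$, and $|Z_j|\le Mf+C$. By (3.5),

$$E_{j-1}Z_j=E_{j-1}g_j+E_{j-1}\theta+O(r_j)\to\theta\qquad\mu\text{-a.e.}$$

Moreover

$$|Z_j-f_{r_j}\cdot\tau|\le Mf\,|E_j\tau-\tau|+Cr_j\to0\qquad\mu\text{-a.e.}$$

Lemma 2.3 now yields

$$\frac1J\sum_{j=0}^{J-1}f_{r(s+j\Lambda)}(x)\cdot\tau(x)\to\theta(x)\qquad\text{for }\mu\text{-a.e. }x. \tag{3.6}$$

(d) *Integration in $s$.* Statement (3.6) no longer involves the cubes, and the set of pairs $(s,x)$ where it holds is Borel. By Fubini's theorem, for $\mu$-a.e. $x$ it holds for a.e. $s\in[0,\Lambda)$. The means in (3.6) are bounded by $Mf(x)<\infty$. Averaging over $s$ and using dominated convergence, we get (3.3) along $S=J\Lambda$. Finally, $|\tilde A_Sf-\tilde A_{J\Lambda}f|\le2Mf/J$ for $J\Lambda\le S\le(J+1)\Lambda$. ∎

*Proof of Proposition 3.2.* The assertion is local. After multiplication by cutoff functions, both $f$ and $\sigma$ have compact support. Their Fourier transforms are then bounded and decay rapidly outside closed cones $\Gamma_1$ and $\Gamma_2$ with $\Gamma_1\cap(-\Gamma_2)=\{0\}$ (cf. [13, Section 8.1]). Hence

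$$|\hat f(\xi)\hat\sigma(\eta)|\le C(1+|\xi|)^{-n-2}(1+|\xi+\eta|)^{n+2}.$$

Indeed, this follows from the decay if $\xi\notin\Gamma_1$ or $\eta\notin\Gamma_2$, and otherwise $|\xi|\le C|\xi+\eta|$.

It is enough to consider $\varphi$ supported in a fixed large ball. We have

$$\int\varphi f_r\,d\sigma=(2\pi)^{-2n}\iint\hat\rho(r\xi)\hat f(\xi)\hat\sigma(\eta)\hat\varphi(-\xi-\eta)\,d\xi\,d\eta .$$

Hörmander's product is given by the same integral with $1$ in place of $\hat\rho(r\xi)$. Since $|\hat\rho(r\xi)-1|\le r|\xi|$, the difference is at most $Cr\|\varphi\|_{C^{2n+3}}$. Thus Theorem 3.1 applies. ∎

*Proof of Theorem 3.3.* The commutator $[P,\varphi]$ has order at most $m-1\le a$. From $\varphi P\psi=P(\varphi\psi)-[P,\varphi]\psi$ we get

$$\Big|\int\varphi\,P\psi\cdot d\sigma\Big|\le C\|\varphi\|_{C^m}\|\psi\|_{C^a}. \tag{3.7}$$

So $\varphi\sigma\in\mathbf N_P^a$. Let $\zeta$ be a test function that equals $1$ near $\operatorname{supp}\sigma$. We insert $\psi=\zeta(u_r-u_{r'})$ and let $r'\downarrow0$ to obtain

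$$\Big|\int\varphi\,P(u_r)\cdot d\sigma-\langle P^*(\varphi\sigma),u\rangle\Big|\le Cr^{b-a}\|\varphi\|_{C^m}. \tag{3.8}$$

It remains to compare $P(u_r)$ with $(Pu)_r$, as in Friedrichs' lemma. For $|\beta|<m$ the function $w=\partial^\beta u$ is continuous, so $(c_\beta w)_r-c_\beta w_r=O(r)$ locally uniformly. For $|\beta|=m$ we write $\partial^\beta u=\partial_iw$ with $w\in C_{\rm loc}^{b-m+1}$. Then

$$(c_\beta\partial_iw)_r(x)-c_\beta(x)\partial_iw_r(x)=-\int\partial_{y_i}\big[(c_\beta(y)-c_\beta(x))\rho_r(x-y)\big]\big(w(y)-w(x)\big)\,dy .$$

The derivative of the bracket is $O(r^{-n})$ and vanishes outside $B_r(x)$. Hence the integral is $O(r^{b-m+1})$.

Thus $|f_r-P(u_r)|\le Cr^{b-a}$ on $\operatorname{supp}\sigma$. Together with (3.8), this shows that $\varphi\mapsto\langle P^*(\varphi\sigma),u\rangle$ is a regular trace of $f$ along $\sigma$. Theorem 3.1 completes the proof. ∎

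The construction for Proposition 3.6 uses convex duality. For gradients, related arguments are familiar from the theory of tangent bundles to a measure (cf. [5]).

**Lemma 3.10.** *Let $m-1\le a<m$, and let $V$ be a Borel field of subspaces with $d\sigma/d\mu\in V$ $\mu$-a.e. for all $\sigma\in\mathbf N_P^a$. Let $B\supset\operatorname{supp}\mu$ be an open ball, and let $f_0\in C_c(B,\mathbb R^N)$ with $\|f_0\|_\infty<1$. Let $g$ be Borel with $|g|\le1$ and $g-f_0\perp V$ $\mu$-a.e. Then for each $\varepsilon>0$ there is $\eta\in C_c^\infty(B,\mathbb R^{N'})$ with*

$$\|\eta\|_{C^a}<\varepsilon,\qquad\|f_0+P\eta\|_\infty<1,\qquad\|f_0+P\eta-g\|_{L^2(\mu)}<\varepsilon .$$

*Proof.* In $C(\overline B,\mathbb R^N)$ let $\mathcal O$ be the open unit ball, and let

$$\mathcal C=\{f_0+P\eta\mid\eta\in C_c^\infty(B),\ \|\eta\|_{C^a}<\varepsilon\}.$$

Suppose that $g$ is not in the $L^2(\mu)$-closure of the convex set $\mathcal C\cap\mathcal O$. Then there is $w\in L^2(\mu)$ with

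$$c:=\sup_{h\in\mathcal C\cap\mathcal O}\int w\cdot h\,d\mu<\int w\cdot g\,d\mu .$$

The point $f_0\in\mathcal C$ is interior to $\mathcal O$. So the Fenchel-Rockafellar theorem [7, Theorem 1.12] gives a vector measure $\sigma$ on $\overline B$ with

$$c=\sup_{h\in\mathcal C}\int h\cdot d\sigma+|w\mu-\sigma|(\overline B).$$

The supremum is finite, so $|\int P\eta\cdot d\sigma|\le C\|\eta\|_{C^a}$ for $\eta\in C_c^\infty(B)$. Let $\zeta\in C_c^\infty(B)$ equal $1$ on $\operatorname{supp}\mu$. As in (3.7) we get $\zeta\sigma\in\mathbf N_P^a$. Hence $\sigma=v\mu+\sigma^s$ with $\sigma^s\perp\mu$ and $v\in V$ $\mu$-a.e.

Now take $h=f_0$, and use $|f_0|\le1$, $|g|\le 1$ and $f_0\cdot v=g\cdot v$. This gives

$$
\begin{aligned}
c&\ge\int f_0\cdot v\,d\mu-|\sigma^s|(\overline B)+\int|w-v|\,d\mu+|\sigma^s|(\overline B)\\
&\ge\int g\cdot v\,d\mu+\int g\cdot(w-v)\,d\mu=\int g\cdot w\,d\mu,
\end{aligned}
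$$

which is a contradiction. ∎

*Proof of Proposition 3.6.* Let $\Pi(x)$ and $\Pi^\perp(x)$ be the orthogonal projections onto $V(x)$ and $V(x)^\perp$. Let $y_j$ run periodically through $0,e_1,\dots,e_N$, and fix a ball $B$ as in the lemma. Starting with $u_0=0$, we construct $u_j\in C_c^\infty(B)$ such that $f^j=Pu_j$ satisfies $\delta_j:=1-\|f^j\|_\infty>0$.

Given $u_j$, choose $S_j>j$ with $\|\tilde A_{S_j}f^j-f^j\|_\infty\le2^{-j}$. The kernel of $\tilde A_{S_j}$ is smooth. Hence there is $\kappa_j\ge1$ with

$$\|\tilde A_{S_j}P\eta\|_\infty\le\kappa_j\|\eta\|_\infty\qquad\text{for all }\eta\in C_c^\infty(B).$$

Set

$$\varepsilon_j=4^{-j}\min_{i\le j}\frac{\delta_i}{\kappa_i},\qquad g^j=\Pi f^j+(1-|\Pi f^j|)\,\Pi^\perp y_j .$$

Then $|g^j|\le1$ and $g^j-f^j\perp V$. Lemma 3.10, applied with $a_j,f^j,g^j,\varepsilon_j$, gives $\eta_j$. We put $u_{j+1}=u_j+\eta_j$.

The series $u=\sum_j\eta_j$ converges in each $C^{a_i}$. The field $f=Pu$ is the distributional limit of the $f^j$, so $|f|\le1$. By the choice of $\varepsilon_i$,

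$$\|\tilde A_{S_j}f-f^j\|_\infty\le2^{-j}+\sum_{i\ge j}\kappa_j\varepsilon_i\to0 . \tag{3.9}$$

The errors $d_j=|f^{j+1}-g^j|$ satisfy $\|\sum_{i\ge j}d_i\|_{L^2(\mu)}\le2\cdot4^{-j}\delta_j$. Since $|\Pi f^{j+1}-\Pi f^j|\le d_j$, the limit $p=\lim_j\Pi f^j$ exists $\mu$-a.e., and $|p|\le 1$.

If $|p(x)|=1$, then $\sum_{i\ge j}d_i(x)\ge\delta_j$ for all $j$. By Chebyshev's inequality, the set of such $x$ has measure at most $4\cdot16^{-j}$ for every $j$. So $|p|<1$ $\mu$-a.e.

From (3.9) and Lemma 2.1 we obtain, $\mu$-a.e.,

$$A_{S_{j+1}}f=p+(1-|p|)\,\Pi^\perp y_j+o(1).$$

If $v\notin V(x)$, then the periodic sequence $y_j\cdot\Pi^\perp(x)v$ is not constant. Thus $v\notin\operatorname{Con}(f,x)$. ∎

*Proof of Theorem 3.5.* Let $\tau_i=d\sigma_i/d\mu$ with $\sigma_i\in\mathbf N_P^a$ for some $a<b$. Theorem 3.3, applied with an exponent in $(a,b)$, gives $\vec\sigma_i\in\operatorname{Con}(Pu,\cdot)$ $|\sigma_i|$-a.e. Hence $\tau_i\in\operatorname{Con}(Pu,\cdot)$ $\mu$-a.e., which proves (1). For (2) we combine (1) with Proposition 3.6 for a sequence $a_j\uparrow b$, $a_j<b$. ∎

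## 4 Stokes theorems and stress fields

### 4.1 Forms with measure derivative

We identify $k$-vectors and $k$-covectors by the scalar product. Currents have compact support. A current of finite mass is a measure $T=\vec T|T|$, and it is normal if $\partial T$ has finite mass too. For a form $\omega$ with Radon measures as coefficients we set

$$I_r\omega=\int_0^r|\omega|*\rho_t\,dt\le r\,M\omega\quad(r\le1),\qquad I\omega=I_1\omega .$$

For $n\ge2$ we have $I\omega(x)\le C\int_{B_1(x)}|x-y|^{1-n}\,d|\omega|(y)$.

**Proposition 4.1.** *Let the $k$-form $\omega$ and $d\omega$ have Radon measures as coefficients, and let $T$ be a normal $k$-current. Assume that $M\omega+I(d\omega)\in L^1(|T|)$ and $I\omega\in L^1(|\partial T|)$. Then $\vec T\in\operatorname{Con}(\omega,\cdot)$ $|T|$-a.e. For $\varphi\in C_c^\infty$ and $r\le1$,*

$$\Big|T(\varphi\omega_r)-\int\varphi\,\omega^\sharp\cdot dT\Big|\le r\|\nabla\varphi\|_\infty\int M\omega\,d|T|+\int|\varphi|\,I_r\omega\,d|\partial T|+\int|\varphi|\,I_r(d\omega)\,d|T|. \tag{4.1}$$

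*Proof.* For $0<r'<r$ define

$$H\omega(x)=-\int_{r'}^r\!\!\int\rho_t(x-y)\;\iota_{(x-y)/t}\,\omega(dy)\,dt,$$

where $\iota$ is the interior product. This form is smooth and $|H\omega|\le I_r\omega$. From $\partial_t\rho_t(x)=-\operatorname{div}(\frac xt\rho_t(x))$ and Cartan's formula $\partial_i=d\iota_{e_i}+\iota_{e_i}d$ we get

$$\omega_r-\omega_{r'}=dH\omega+H\,d\omega .$$

Therefore

$$T\big(\varphi(\omega_r-\omega_{r'})\big)=\partial T(\varphi H\omega)-T(d\varphi\wedge H\omega)+T(\varphi H\,d\omega),$$

and this is bounded by the right hand side of (4.1). That bound tends to zero with $r$ by dominated convergence.

So $\langle\lambda,\varphi\rangle=\lim_{r\downarrow0}T(\varphi\omega_r)$ exists. It satisfies (3.1) with $\alpha=q=1$ and

$$\nu=|T|+|\partial T|,\qquad h_r\nu=I_r\omega\,|\partial T|+I_r(d\omega)\,|T|.$$

Theorem 3.1 gives both assertions. ∎

**Theorem 4.2.** *Let $1\le k\le n$. Let the $(k-1)$-form $\omega$ and $d\omega$ have Radon measures as coefficients. For every normal $k$-current $T$ with*

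$$M\omega+I(d\omega)\in L^1(|\partial T|)\qquad\text{and}\qquad M(d\omega)\in L^1(|T|)$$

*we have*

$$\int(d\omega)^\sharp\cdot dT=\int\omega^\sharp\cdot d\partial T . \tag{4.2}$$

*If $\omega$ and $d\omega$ are locally bounded, this holds for all normal $k$-currents.*

*Proof.* We have $T((d\omega)_r)=\partial T(\omega_r)$. Proposition 4.1 applies to the pairs $(d\omega,T)$ and $(\omega,\partial T)$, and we let $r\downarrow0$. ∎

For instance, let $F$ and $\operatorname{curl}F$ be bounded on $\mathbb R^3$. Then on *every* compact oriented Lipschitz surface $\Gamma$, with unit normal $\nu$ and boundary tangent $t$,

$$\int_\Gamma(\operatorname{curl}F)^\sharp\cdot\nu\,d\mathcal H^2=\int_{\partial\Gamma}F^\sharp\cdot t\,d\mathcal H^1 .$$

The two Borel fields do not depend on $\Gamma$.

### 4.2 Flat forms and flat chains

A form $\omega$ is *flat* if $\omega,d\omega\in L^\infty$. We use the following classical facts (cf. [23, Ch. IX, X], [12, 4.1.14–4.1.19]).

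- By Wolfe's theorem, the flat cochains are exactly the functionals $X_\omega(T)=\lim_{r\downarrow0}T(\omega_r)$ on flat chains, with $\omega$ a flat form.
- Flat chains of finite mass are limits in mass of normal currents. Their restrictions to Borel sets are again flat.
- Wedge products of flat forms are flat.
- For Lipschitz $\Phi:\mathbb R^p\to\mathbb R^n$ and normal $T$, the current $\Phi_\#T=\lim_{r\downarrow0}(\Phi_r)_\#T$ is normal. The flat form $\Phi^*\omega$ is defined by $X_{\Phi^*\omega}(T)=X_\omega(\Phi_\#T)$.

We write $D^\sharp\Phi$ for the matrix with rows $(d\Phi^i)^\sharp$.

**Theorem 4.3.** *Let $T$ be a flat $k$-chain of finite mass.*

1. *For every flat $k$-form $\omega$ we have $\vec T\in\operatorname{Con}(\omega,\cdot)$ $|T|$-a.e. and*
$$X_\omega(T)=\int\omega^\sharp\cdot dT .$$
2. *If $\omega^1,\dots,\omega^l$ are flat forms whose degrees add up to $k$, then*
$$(\omega^1\wedge\dots\wedge\omega^l)^\sharp\cdot\vec T=\big((\omega^1)^\sharp\wedge\dots\wedge(\omega^l)^\sharp\big)\cdot\vec T\qquad|T|\text{-a.e.}$$
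3. *If $T$ lies in $\mathbb R^p$, $\Phi:\mathbb R^p\to\mathbb R^n$ is Lipschitz and $\omega$ is a flat $k$-form on $\mathbb R^n$, then*
$$(\Phi^*\omega)^\sharp(x)\cdot\vec T(x)=\omega^\sharp(\Phi(x))\cdot(\Lambda_kD^\sharp\Phi(x))\vec T(x)\qquad\text{for }|T|\text{-a.e. }x.$$

For smooth currents $T$, part (3) says that $\Phi^*\omega=(\omega^\sharp\circ\Phi)\circ\Lambda_kD\Phi$ Lebesgue a.e. This holds even if the image of $\Phi$ is a null set.

Let $1\le k<n$ and let $\mu\in\mathcal M_c$ be positive. By [3, Theorem 1.2], the Borel field of subspaces $V_k(\mu,\cdot)$ has the following property. For $\tau\in L^1(\mu,\Lambda_k\mathbb R^n)$, the current $\tau\mu$ is flat if and only if $\tau(x)\in V_k(\mu,x)$ $\mu$-a.e.

**Theorem 4.4.** *Let $k$ and $\mu$ be as above. Every flat $k$-form $\omega$ satisfies $V_k(\mu,x)\subset\operatorname{Con}(\omega,x)$ for $\mu$-a.e. $x$. There is a bounded closed $k$-form for which equality holds $\mu$-a.e.*

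*In particular, a $k$-current $T$ of finite mass is a flat chain if and only if $A_S\omega\cdot\vec T$ converges $|T|$-a.e. for every bounded closed $k$-form $\omega$.*

Thus a differentiation theorem for closed forms characterizes flat chains, whereas the axioms of metric currents do not (cf. [1]).

*Proof of Theorem 4.3.* For normal $T$, part (1) is contained in Proposition 4.1. In general let normal currents $T_i$ converge to $T$ in mass. Then $dT_i/d|T|\in\operatorname{Con}(\omega,\cdot)$ $|T|$-a.e., and a subsequence of these densities converges to $\vec T$ $|T|$-a.e. The formula in (1) passes to the limit because $|\omega_r|,|\omega^\sharp|\le\|\omega\|_\infty$.

Parts (2) and (3) say that certain bounded Borel forms annihilate $T$. They also pass to limits in mass, so we assume from now on that $T$ is normal.

We need a continuity property. Let flat forms $\alpha^i$ converge to $\alpha$ as distributions, with $\|\alpha^i\|_\infty+\|d\alpha^i\|_\infty$ bounded. Then

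$$\int(\alpha^i)^\sharp\cdot dT\to\int\alpha^\sharp\cdot dT . \tag{4.3}$$

Indeed, by (4.1) these integrals differ from $T((\alpha^i)_r)$ and $T(\alpha_r)$ by at most $Cr$, uniformly in $i$. For fixed $r$ we have $(\alpha^i)_r\to\alpha_r$ locally uniformly.

For (2) write $\omega=\omega^1$ and $\eta=\omega^2\wedge\dots\wedge\omega^l$. For a smooth flat form $\beta$ of the same degree as $\eta$, the current $\psi\mapsto T(\psi\wedge\beta)$ is normal. By (1) and (4.3),

$$R(\beta):=\int(\omega^\sharp\wedge\beta)\cdot dT=\lim_{r\downarrow0}T(\omega_r\wedge\beta)=\int(\omega\wedge\beta)^\sharp\cdot dT .$$

The current $R$ has finite mass. It is normal, because

$$|T(\omega_r\wedge d\gamma)|\le|\partial T(\omega_r\wedge\gamma)|+|T(d\omega_r\wedge\gamma)|\le C\|\gamma\|_\infty .$$

We take $\beta=\eta_r$ and let $r\downarrow0$. Using (1) for $R$ and (4.3) for $T$, we get

$$\int(\omega\wedge\eta)^\sharp\cdot dT=\int\eta^\sharp\cdot dR .$$

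By induction on $l$, applied to $R$, we may replace $\eta^\sharp$ by $(\omega^2)^\sharp\wedge\dots\wedge(\omega^l)^\sharp$. The definition of $R$ then gives (2) in integrated form. Replacing $T$ by $\varphi T$ with test functions $\varphi$ gives the pointwise form.

For (3) let $\psi=g\,dy^{i_1}\wedge\dots\wedge dy^{i_k}$ with $g\in C_c^\infty(\mathbb R^n)$. The forms $(\Phi_r)^*\psi$ and their exterior derivatives are uniformly bounded. These forms converge a.e. to $(g\circ\Phi)\,d\Phi^{i_1}\wedge\dots\wedge d\Phi^{i_k}$. By (4.3) and (2),

$$\int\psi\cdot d(\Phi_\#T)=\int\psi(\Phi(x))\cdot(\Lambda_kD^\sharp\Phi(x))\vec T(x)\,d|T|(x).$$

Both sides are integrals of $\psi$ against finite vector measures. Hence the identity extends to all bounded Borel forms $\psi$. For $\psi=\omega^\sharp$, part (1) shows that the left hand side equals

$$X_\omega(\Phi_\#T)=\int(\Phi^*\omega)^\sharp\cdot dT.$$

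We again replace $T$ by $\varphi T$ to conclude. ∎

*Proof of Theorem 4.4.* Let $\Pi(x)$ be the projection onto $V_k(\mu,x)$. For each basis $k$-vector $e$, the current $(\Pi e)\mu$ is flat. Theorem 4.3 (1) gives $\Pi e\in\operatorname{Con}(\omega,\cdot)$ $\mu$-a.e., which is the inclusion.

Now let $P=d$ act on $(k-1)$-forms. Each $\sigma\in\mathbf N_P^0$ is a normal current, and $(d\sigma/d\mu)\mu$ is its restriction to a Borel set. This restriction is flat, so $d\sigma/d\mu\in V_k(\mu,\cdot)$ $\mu$-a.e. Proposition 3.6 with $a_j=0$ gives a bounded form $\omega=du$ with the opposite inclusion. The last assertion follows by taking $\mu=|T|$. ∎

### 4.3 Stress fields in perfect plasticity

Let $U\subset\mathbb R^n$ be open with $n\ge2$. Let $v\in BD_{\rm loc}(U)$ have symmetric gradient $\mathcal Ev=e+p$, where $e\in L^2_{\rm loc}$ and $p$ is a trace-free symmetric measure. Let $\Sigma\in L^2_{\rm loc}$ be a symmetric stress with deviatoric part $\Sigma_D\in L^\infty$ and with $\operatorname{div}\Sigma\in L^n_{\rm loc}$.

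Then $v\in L_{\rm loc}^{n/(n-1)}$ and $\Sigma\in L^q_{\rm loc}$ for all $q<\infty$ (cf. [14]). The latter follows from

$$\nabla\operatorname{tr}\Sigma=n(\operatorname{div}\Sigma-\operatorname{div}\Sigma_D)\in W_{\rm loc}^{-1,q}.$$

The Kohn-Temam pairing is the distribution on $U$ given by

$$\langle[\Sigma_D:p],\varphi\rangle=-\int_U\big(\varphi\,v\cdot\operatorname{div}\Sigma+\Sigma:(v\otimes\nabla\varphi)+\varphi\,\Sigma:e\big)\,dx . \tag{4.4}$$

**Theorem 4.5.** *We have $[\Sigma_D:p]=(\Sigma_D)^\sharp:p$ on $U$ for all such $v$, $e$ and $p$.*

*Suppose further that $\Sigma_D\in\mathbb K$ a.e., where $\mathbb K$ is a compact convex set of trace-free symmetric matrices with support function $h_{\mathbb K}$. Then $(\Sigma_D)^\sharp\in\mathbb K$ everywhere in $U$. The weak flow rule $[\Sigma_D:p]=h_{\mathbb K}(\vec p\,)|p|$ holds on $U$ if and only if*

$$\vec p(x)\text{ belongs to the normal cone of }\mathbb K\text{ at }(\Sigma_D)^\sharp(x)\quad\text{for }|p|\text{-a.e. }x\in U.$$

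In an evolution problem $v$ is the velocity and $p$ is the plastic strain rate. So in the interior the flow rule holds pointwise, with a representative computed from the stress alone. This covers yield sets such as Tresca's, which do not have the strict convexity assumed in [11, Theorem 6.6].

*Proof.* Fix $\zeta\in C_c^\infty(U)$. We verify (3.1) for $f=\Sigma_D$, extended by zero, with $\sigma=\zeta p$ and $\lambda=\zeta[\Sigma_D:p]$.

Since $p$ is trace-free, integration by parts shows the following for small $r$. The integral $\int\varphi f_r:d\sigma$ equals the right hand side of (4.4), with $\Sigma_r$ and $\zeta\varphi$ in place of $\Sigma$ and $\varphi$. We estimate the error in each of the three terms.

The errors in the first and third term are together bounded by $\int|\varphi|h_r\,dx$, where

$$h_r=|\zeta|\sup_{t\le r}\big(|v|\,|(\operatorname{div}\Sigma)_t-\operatorname{div}\Sigma|+|e|\,|\Sigma_t-\Sigma|\big).$$

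These functions are integrable by the maximal theorem in $L^n$ and $L^2$. They decrease to zero a.e.

With $w=v\otimes\nabla(\zeta\varphi)$, the error in the second term is $\int\Sigma:(w_r-w)\,dx$. Let $\tilde v\in BD(\mathbb R^n)$ have compact support and equal $v$ near $\operatorname{supp}\zeta$. We have

$$\Delta\tilde v=2\operatorname{div}\mathcal E\tilde v-\nabla\operatorname{tr}\mathcal E\tilde v.$$

Hence $\tilde v$ is the convolution of the measure $\mathcal E\tilde v$ with a kernel that is homogeneous of degree $1-n$ and smooth off the origin. Therefore

$$\|\tilde v(\cdot+y)-\tilde v\|_{L^1}\le C|y|^{1/2}\qquad\text{for }|y|\le1.$$

Fix $n<q<\infty$, with conjugate exponent $q'$. Interpolation with $L^{n/(n-1)}$ gives some $\alpha\in(0,1)$ such that the same difference is at most $C|y|^\alpha$ in $L^{q'}$. Thus

$$\|w_r-w\|_{L^{q'}}\le Cr^\alpha\|\varphi\|_{C^2}.$$

Since $\Sigma\in L^q_{\rm loc}$, we obtain (3.1), and Theorem 3.1 gives the first assertion.

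By Section 2.1, $(\Sigma_D)^\sharp$ takes its values in $\mathbb K$ on $U$. For $y\in\mathbb K$, the equality $y:\xi=h_{\mathbb K}(\xi)$ says exactly that $\xi$ is normal to $\mathbb K$ at $y$. This proves the second assertion. ∎
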